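\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathtt{d}}
\newcommand{\ddF}{\dist_{dF}}
\newcommand{\dF}{\dist_{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\pk}{\mathrm{pk}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The approximation threshold of $(k,l)$-median clustering\\ under the Fr\'echet distance is 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized polynomial-time $(3+\eps)$-approximation algorithm for $k$-median clustering of polygonal trajectories under the discrete Fr\'echet distance, when the number $k$ of clusters, the number $l$ of vertices allowed in a center, and the dimension are all part of the input. We also show that the factor $3-\eps$ is \textsc{NP-Hard}, already for one cluster in one dimension, and even if the algorithm may exceed $l$ by any constant factor. The same threshold holds for the continuous Fr\'echet distance in fixed dimension, where our algorithm uses $2l$ vertices. The algorithm applies to every metric space in which one can find an admissible center inside a constant number of given balls.
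\end{abstract}

\section{Introduction}

We consider the $(k,C)$-median problem of Nath and Taylor~\cite{NT}: $k$-median in a metric space, with centers drawn from a set $C$ that may be too large to list. Its main instance is the $(k,l)$-median problem~\cite{DKS}, in which the inputs are trajectories under the Fr\'echet distance and a center has at most $l$ vertices. We determine how well this instance can be approximated in polynomial time when neither $k$ nor $l$ is a constant. We give a $(3+\eps)$-approximation for $(k,C)$-median under a condition that places no bound on the dimension of $C$ (Theorem~\ref{thm:general}), and we verify the condition for trajectories (Theorem~\ref{thm:frechet}). We then prove a matching lower bound (Theorem~\ref{thm:hard}). The lower bound also shows that the $3$-approximation of Buchin et al.~\cite{BDGHKLS} for $(k,l)$-center is optimal. See Table~\ref{tab:results}.

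\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Approximation factors when $k$ and $l$ are part of the input. The factor $5.21$ comes from running the algorithm of~\cite{OAI} on simplified inputs. Our lower bounds hold for $k=d=1$.}
\label{tab:results}
\begin{tabular}{|l|c|l|}
\hline
Problem & This paper & Known before\\
\hline
Median, discrete Fr\'echet, any $d$ & $3+\eps$ & $12$~\cite{BDS}; $5.21$\\
Median, continuous Fr\'echet, fixed $d$, $2l$ vertices & $3+\eps$ & $5.21$\\
\hline
Hardness of median, both distances & $3-\eps$ & hard to solve exactly~\cite{DKS,BDS}\\
Hardness of center, discrete Fr\'echet & $3-\eps$ & $2.598$ for $d\ge2$~\cite{BDGHKLS}\\
Hardness of center, continuous Fr\'echet & $3-\eps$ & $2.25-\eps$ for $d\ge2$~\cite{BDGHKLS}\\
\hline
\end{tabular}
\end{table}

A bound on $l$ keeps a center from copying the noise in its cluster. That is no reason for $l$ to be a constant: a long route needs many vertices even after the noise is removed. Yet the known approximation schemes take time exponential in $l$. For large $l$, the standard approach is to simplify each input to $l$ vertices and to choose $k$ of these candidates with a general $k$-median algorithm. The first step loses a factor $3$. The second loses a factor $1+2/e$, which is the best possible in general metrics~\cite{JMS,OAI}. We show that the first loss is necessary and that the second can be avoided altogether.

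\subparagraph*{Problem definition.} Let $(X,\dist)$ be a metric space, where distinct points may be at distance zero. Let $C\subseteq X$, and let $P$ be a multiset of $n$ points of $X$. The \emph{\textbf{$(k,C)$-median}} problem asks for at most $k$ centers $O\subseteq C$ minimizing
\[
\cost(O)=\sum_{p\in P}\dist(p,O).
\]
We assume that the minimum is attained, as it is for trajectories, and denote it by $\opt$. Let $T^l$ be the set of trajectories in $\reals^d$ with at most $l$ vertices. The $(k,l)$-median problem is the case $C=T^l$, with inputs of at most $m$ vertices each. In the $(k,l)$-center problem the sum is replaced by a maximum.

\subparagraph*{Challenges and ideas.} We cannot optimize over $T^l$, even for one cluster. We can, however, find a center for a constant number of trajectories. So we draw a sample of only $O(k)$ inputs. A typical optimal cluster has constantly many sample points, which lets us list all relevant centers and solve the usual linear program on the sample.

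Such a solution overfits: a center fitted to its few sample points may be far from the rest of the cluster. What does carry over from the sample is an upper bound of the form $\dist(p,y)+\dist(y,S)$, where $y$ ranges over a small fraction of the sample. We call these points \emph{relays}. Going through a relay can triple a distance. Our rounding gives each sample point a route through a relay within three times its fractional distance, \emph{whether or not} one of its own fractional centers is opened. So the losses from sampling and from rounding coincide instead of multiplying.

This opens slightly too many centers. To get exactly $k$, we freeze most centers of a constant-factor solution, optimize the others, and delete the surplus. Freezing costs a factor $3$ as well, but on points that have not already paid it.

For the lower bound, we show that a periodic time series which fades in and out can be matched, within distance one, to its cyclic shifts. Nesting this construction encodes a tree whose nodes can rotate their children. A center with few vertices then corresponds to rotations of given leaf sets that have a small union, and we prove that these are hard to find.

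\subparagraph*{Previous work.} Driemel, Krivo\v{s}ija and Sohler~\cite{DKS} introduced $(k,l)$-clustering. For constant $k,l,d$, approximation schemes for the median are known under the discrete distance~\cite{BDS,NT} and the continuous distance~\cite{DKS,BDR,CH}; the one in~\cite{BDR} uses $2l-2$ vertices. Driemel et al.~\cite{DHPSY} allow arbitrary $k$ under the discrete distance, with $l$ and $d$ still constant.

For $k$-median with an explicit list of candidates, local search gives $3+\eps$~\cite{Arya}, and recent algorithms give $2+\eps$~\cite{CGLSS,Byrka} and $1+2/e+\eps$~\cite{OAI}. Cohen-Addad, Karthik and Lee~\cite{CKL} showed that clustering is harder without such a list. Chakrabarty, Negahbani and Sarkar~\cite{CNS} asked whether the loss from discretizing the centers must multiply the ratio of the discrete algorithm, and avoided this for some related objectives.

We build on several known ideas. The basic step of Lemma~\ref{lem:round} is the iterative rounding rule of Byrka et al.~\cite{Byrka}. Lemma~\ref{lem:compress} is the sample compression argument of Littlestone and Warmuth~\cite{LW}. Surplus centers and well-separated clusters are treated in other ways in~\cite{ABS,LS,FLNS,CGLSS}, and the reassignment in Lemma~\ref{lem:delete} comes from the analysis of local search~\cite{Arya,GT}. In the lower bound, the oscillations of amplitude $1,2,3$ follow~\cite{BDGHKLS}. Gadgets that absorb a shift appear in~\cite{BOS}, and time series are viewed as ordered trees in~\cite{BOSV}.

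\section{Preliminaries and an overview}
\label{sec:prelim}

\subparagraph*{Fr\'echet distances.} A trajectory is a finite sequence of vertices in $\reals^d$. A traversal of two trajectories starts at their first vertices, advances in one or both at each step, and ends at their last vertices. The \emph{\textbf{discrete Fr\'echet distance}} $\ddF$ is the minimum, over traversals, of the largest Euclidean distance between the two current vertices. For the \emph{\textbf{continuous Fr\'echet distance}} we view trajectories as piecewise linear maps on $[0,1]$ and put $\dF(\alpha,\beta)=\inf_f\max_t\|\alpha(f(t))-\beta(t)\|$, over increasing homeomorphisms $f$ of $[0,1]$. Both distances are computable in polynomial time, and $\dF\le\ddF$. We use the real RAM model.

\subparagraph*{Local solvability.} We allow the algorithm to use centers from a set $C^+\supseteq C$, while $\opt$ always refers to $C$. For the discrete Fr\'echet distance we will have $C^+=C$.

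\begin{definition}
\label{def:local}
The pair $(C,C^+)$ is \emph{\textbf{locally solvable}} if distances can be computed in polynomial time, and the following can be done in polynomial time for every fixed $q$ and $\eta\in(0,1)$.

(i) Given $p\in X$, find $z\in C^+$ with $\dist(p,z)\le(1+\eta)\dist(p,C)$.

(ii) Given at most $q$ points $p_i\in X$ and radii $r_i>0$ with $\max r_i\le\min r_i/\eta$, find $z\in C^+$ with $\dist(p_i,z)\le(1+\eta)r_i$ for all $i$. The procedure may fail if no $c\in C$ has $\dist(p_i,c)\le r_i$ for all $i$.
\end{definition}

Fix $\eps\le1/20$ with $1/\eps$ an integer. Let $Z_1$ be the set of centers obtained by applying (i), with $\eta=\eps$, to the points of $P$. For $o\in C$, let $\hat o\in Z_1$ be the center obtained from the input point closest to $o$. The triangle inequality gives
\begin{equation}
\label{eq:proxy}
\dist(o,\hat o)\le(2+\eps)\dist(o,P),\qquad\text{and so}\qquad \dist(p,\hat o)\le(3+\eps)\dist(p,o)\ \text{ for all }p\in P .
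\end{equation}
In particular, trying all of $Z_1$ handles $k=1$. From now on $2\le k\le n$.

\subparagraph*{Algorithm overview.} The algorithm is shown in Fig.~\ref{fig:alg}. The number $\theta$ measures the price of deleting one center. If it is comparable to the total cost, changing constantly many centers suffices. Otherwise we can afford to open a few extra centers and delete them afterwards.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.9\textwidth}\small
\begin{enumerate}\itemsep0pt
\item Compute a constant-factor solution $A$, of cost $\Delta$, and its deletion price $\theta$.
\item If $\theta\ge\eps^{31}\Delta$, try all ways of replacing at most $3\eps^{-35}$ centers of $A$ by members of $Z_1$.
\item Otherwise, define the frozen centers $H\subseteq A$ and a penalty function $\pi$. For $t=0,\dots,k$, run the algorithm of Theorem~\ref{thm:penalty} with budget $t$, add $H$ and a few other centers of $A$, and reduce the number of centers to at most $k$ by Lemma~\ref{lem:delete}.
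\item Return the cheapest solution found, including $A$.
\end{enumerate}
\end{minipage}}
\caption{The $(3+O(\eps))$-approximation algorithm.}
\label{fig:alg}
\end{figure}

Section~\ref{sec:sampling} gives the sampling algorithm, and Section~\ref{sec:exact} removes its extra centers. Section~\ref{sec:frechet} proves local solvability for trajectories. Section~\ref{sec:hard} contains the lower bound.

\section{Clustering from a small sample}
\label{sec:sampling}

Let $\pi:X\to\reals_{\ge0}$ be a \emph{penalty function}, meaning that $|\pi(x)-\pi(x')|\le\dist(x,x')$ for all $x,x'$. Put
\[
\Pi=\sum_{p\in P}\pi(p),\qquad \pen(S)=\sum_{p\in P}\min\{\pi(p),\dist(p,S)\}.
\]
In this section $\delta\le1/10$ is a constant, $1/\delta$ is an integer, and $s=\delta^{-2}$. Note that the factor $3$ below does not apply to the penalties.

\begin{theorem}
\label{thm:penalty}
Suppose $(C,C^+)$ is locally solvable. Given $P$, the values of $\pi$ on $P$, and an integer $t\ge0$, we can compute in polynomial time a random set $S\subseteq C^+$ with $|S|\le(1+5\delta)t+2\delta^{-5}$ such that the following holds. For any fixed $O\subseteq C$ with $|O|\le t$, with probability at least $1-2^{-n}$,
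\[
\pen(S)\le\sum_{p\in P}\min\{\pi(p),\,3\dist(p,O)\}+14\delta\Pi .
\]
\end{theorem}

We start with the rounding. Each element of $W$ below stands for a center opened to the extent $1/s$.

\begin{lemma}
\label{lem:round}
Let $|W|=s\kappa$ with $\kappa\ge\delta^{-5}$, and let $D:W\times W\to\reals$. There is a polynomial-time procedure that aborts with probability at most $\delta$ and otherwise returns $S\subseteq W$ with $|S|\le(1+3\delta)\kappa+s+1$. For all $F\subseteq W$ and $R$ such that $D\le R$ on $F\times F$,
\[
\Pr\big[\text{no abort, and }D(w,c)>R\text{ for all }w\in F,\ c\in S\big]\le\max\{0,\,1-|F|/s\}.
\]
\end{lemma}

\begin{proof}
Start with $S=\emptyset$ and the live set $V=W$. While $|V|\ge s$, perform the following step. Each $w\in V$ \emph{lists} the $s$ elements $c\in V$ with smallest $D(w,c)$. For each $c\in V$, split the elements that list $c$ into as few blocks of size at most $s/\delta$ as possible. If nobody lists $c$, give it one empty block. Choose a pair ($c$, block of $c$) uniformly at random, add $c$ to $S$, and remove the block from $V$. When $|V|<s$, add $V$ to $S$ and stop. Abort if this has not happened after $J=\lceil(1+3\delta)\kappa\rceil$ steps. The size bound is immediate.

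There are at most $(1+\delta)|V|$ pairs, and their blocks have total size $s|V|$. So a step removes at least $s/(1+\delta)$ elements in conditional expectation, and never more than $s/\delta$. If we abort, the number removed falls short of the sum of these expectations by at least $Js/(1+\delta)-s\kappa\ge\delta Js$. The shortfall is a martingale with variance at most $Js^2/\delta^2$. By Chebyshev's inequality we abort with probability at most $1/(J\delta^4)\le\delta$.

For the last claim we may assume $|F|\le s$. Call the state \emph{successful} if $D(w,c)\le R$ for some $w\in F$ and $c\in S$. Let $\Phi=1$ in a successful state, and $\Phi=|F\cap V|/s$ otherwise. Consider a step from an unsuccessful state, and let $a=|F\cap V|$. Every pair with $c\in F\cap V$ leads to success. There are at least $a$ such pairs, and each raises $\Phi$ by $1-a/s$. On the other hand, each $w\in F\cap V$ has at least $a$ live elements $c$ with $D(w,c)\le R$, so it lists at most $s-a$ elements with $D(w,c)>R$. Only those can remove $w$ without causing success. Summed over all pairs, the change in $\Phi$ is therefore at least
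\[
a(1-a/s)-a(s-a)/s=0 .
\]
Hence the final value of $\Phi$ has expectation at least $|F|/s$. Adding $V$ to $S$ causes success whenever $F\cap V\neq\emptyset$, so the event in the statement forces $\Phi=0$.
\end{proof}

\subparagraph*{The sample.} We may assume $\Pi>0$. Replace $t$ by $\max\{t,\delta^{-5}\}$, and put $\kappa=t+\lfloor\delta t\rfloor$ and $N=\delta^{-6}t$. Let $\mu$ be the distribution on $P$ with $\mu(p)=\pi(p)/\Pi$. Draw $y_1,\dots,y_N$ independently from $\mu$, and write $\pi_i=\pi(y_i)$.

A \emph{description} consists of a set $I$ of at most $s\kappa$ indices, the relays, and values $v_i\in\{0,\delta,2\delta,\dots,1\}$ for $i\in I$. It defines a function on the support of $\mu$:
\[
g(p)=\min\Big\{1,\ \min_{i\in I}\frac{\dist(p,y_i)+v_i\pi_i}{\pi(p)}\Big\}.
\]

\begin{lemma}
\label{lem:compress}
With probability at least $1-\delta$, every description satisfies $\E_\mu[g]\le\frac1N\sum_{j}g(y_j)+2\delta$.
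\end{lemma}

\begin{proof}
Let $a=s\kappa$, so that $t\delta^{-2}\le a\le2t\delta^{-2}$. Fix a description and condition on the $y_i$ with $i\in I$. This determines $g$, and the other samples remain independent. By Hoeffding's inequality, their average value of $g$ is below $\E_\mu[g]-\delta$ with probability at most $\exp(-2\delta^2(N-a))\le\exp(-t\delta^{-4})$. That average exceeds $\frac1N\sum_jg(y_j)$ by at most $a/N\le\delta$. The number of descriptions is at most
\[
(eN/a)^a(2/\delta)^a\le\exp\big(2t\delta^{-2}\ln(2e\delta^{-5})\big)\le\exp(t\delta^{-4}/2).
\]
A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}]
Let $\lambda=\E_\mu[\min\{1,3\dist(p,O)/\pi(p)\}]$. We want $\pen(S)/\Pi\le\lambda+14\delta$.

\emph{Candidates.} Let $q=\delta^{-7}$ and $\eta=\delta/2$. For each set of at most $q$ indices $i$, and each choice of radii $r_i\in\{\delta\pi_i,2\delta\pi_i,\dots,\pi_i\}$ with ratio at most $1/\eta$, run the procedure of Definition~\ref{def:local}(ii). Let $Z$ consist of the centers returned and one arbitrary center. Its size is polynomial.

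Assign each $y_i$ with $\dist(y_i,O)\le\pi_i/3$ to its nearest center of $O$. Split the resulting clusters into groups of size at most $q$. This needs at most $t+N/q=(1+\delta)t$ groups, hence at most $\kappa$. Within a group $|\pi_i-\pi_j|\le(\pi_i+\pi_j)/3$, so the penalties differ by a factor at most $2$. Round each $\dist(y_i,O)$ up to a positive multiple of $\delta\pi_i$. These radii were tried, and the call returned a center within $\dist(y_i,O)+2\delta\pi_i$ of each $y_i$ in the group. So there is $O^\circ\subseteq Z$, with $|O^\circ|\le\kappa$, such that for all $i$
\begin{equation}
\label{eq:cand}
\min\{1,3\dist(y_i,O^\circ)/\pi_i\}\le\min\{1,3\dist(y_i,O)/\pi_i\}+6\delta .
\end{equation}

\emph{Linear program.} Let $B_j(u)=\{z\in Z:\dist(y_j,z)\le u\pi_j/3\}$. Among nonnegative weights $x$ on $Z$ with total $\kappa$, minimize
\[
\Lambda=\frac1N\sum_{j=1}^N\int_0^1\max\{0,\,1-x(B_j(u))\}\,du .
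\]
The integrands are step functions of $u$, so this is a linear program of polynomial size. By~\eqref{eq:cand}, its value satisfies $\E[\Lambda]\le\lambda+6\delta$.

Let $W$ consist of $s\kappa$ independent draws from $x/\kappa$, treated as distinct elements. If $x(B)\le1$, then $|W\cap B|/s$ has mean $x(B)$ and standard deviation at most $\delta$. By monotonicity in $x(B)$ we get, for every $B\subseteq Z$,
\begin{equation}
\label{eq:sparse}
\E\big[\max\{0,1-|W\cap B|/s\}\big]\le\max\{0,1-x(B)\}+\delta .
\end{equation}

\emph{Rounding.} Apply Lemma~\ref{lem:round} to $W$ with
\[
D(w,c)=\min_{i}\big(\dist(w,y_i)+\dist(y_i,c)\big).
\]
Return its output $S$, or $\emptyset$ if it aborts. The size of $S$ is as claimed.

\emph{Relays.} Suppose there is no abort. For $w\in W$, let $i(w)$ minimize $\dist(w,y_i)+\dist(y_i,S)$. Let $I$ be the set of those indices $i=i(w)$ for which $\dist(y_i,S)\le\pi_i$, and let $v_i$ be $\dist(y_i,S)/\pi_i$ rounded up to a multiple of $\delta$. This is a description. By the triangle inequality, its function $g$ satisfies $\pen(S)/\Pi\le\E_\mu[g]$.

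Fix $j$ and $u\in[0,1]$. Let $F=W\cap B_j(u)$ and $R=2u\pi_j/3$. Routing through $y_j$ shows that $D\le R$ on $F\times F$. Suppose that $D(w,c)\le R$ for some $w\in F$ and $c\in S$, and let $i=i(w)$. Then
\[
\dist(y_j,y_i)+\dist(y_i,S)\le\dist(y_j,w)+R\le u\pi_j .
\]
Since $|\pi_i-\pi_j|\le\dist(y_i,y_j)$, it follows that $\dist(y_i,S)\le\pi_i\le2\pi_j$. Thus $i\in I$ and $g(y_j)\le u+2\delta$. By Lemma~\ref{lem:round} and~\eqref{eq:sparse}, conditionally on the sample,
\[
\Pr[\text{no abort and }g(y_j)>u+2\delta]\le\max\{0,1-x(B_j(u))\}+\delta .
\]
Integrate over $u$ and average over $j$. Counting aborted runs as zero, the expectation of $\frac1N\sum_jg(y_j)$ is at most $\E[\Lambda]+3\delta\le\lambda+9\delta$.

Always $\pen(S)/\Pi\le1$. An abort and a failure of Lemma~\ref{lem:compress} each have probability at most $\delta$, and that lemma loses another $2\delta$. Therefore $\E[\pen(S)/\Pi]\le\lambda+13\delta$. By Markov's inequality a run achieves $\lambda+14\delta$ with probability at least $\delta/3$. We return the best of $O(n/\delta)$ independent runs.
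\end{proof}

\section{Removing the extra centers}
\label{sec:exact}

\begin{theorem}
\label{thm:general}
Suppose $(C,C^+)$ is locally solvable. For every fixed $\eps>0$, a randomized polynomial-time algorithm returns at most $k$ centers of $C^+$ whose cost is at most $(3+\eps)\opt$ with probability at least $1-2^{-n}$.
\end{theorem}

We prove the bound $(3+O(\eps))\opt$. Throughout this section $O(\cdot)$ hides absolute constants. Solutions are labeled families, so two centers may have the same location.

\subparagraph*{The initial solution.} Local search~\cite{Arya} gives a family $A$ of exactly $k$ members of $Z_1$ whose cost is within a factor $6$ of the best such family. By~\eqref{eq:proxy}, $\cost(A)\le20\,\opt$. Assign each $p$ to a nearest center $a(p)$. Let $P_a$ be the cluster of $a$, and put
\[
n_a=|P_a|,\qquad c_a=\sum_{p\in P_a}\dist(p,a),\qquad e_a=c_a-\min_{z\in Z_1}\sum_{p\in P_a}\dist(p,z)\ge0 .
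\]
While $\sum_ae_a>\eps\,\cost(A)$, replace each $a$ by its minimizer $z$ and reassign the points. Each round reduces the cost by a factor $1-\eps$, so there are $O(1/\eps)$ rounds. Let $\Delta$ be the final cost. Then $\Delta\le20\,\opt$ and $\sum_ae_a\le\eps\Delta$. We may assume $\opt<\Delta$, since otherwise $A$ is good enough.

Let $\nu(a)$ be a nearest other center of $A$, and let $\sigma_a=\dist(a,\nu(a))$. Define the \emph{deletion price}
\[
\theta=\min\big\{\tau>0:\ \tau\cdot|\{a:n_a\sigma_a\le\tau\}|\ge\eps^{-3}\Delta\big\}.
\]
The left side of the inequality is nondecreasing, right-continuous and unbounded in $\tau$. So the minimum exists, and
\begin{equation}
\label{eq:theta}
|\{a:n_a\sigma_a<\theta\}|\ \le\ \eps^{-3}\Delta/\theta\ \le\ |\{a:n_a\sigma_a\le\theta\}| .
\end{equation}
Although $\theta$ is defined from $A$, it bounds the price of a deletion in every solution.

\begin{lemma}
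\label{lem:delete}
Given $S\subseteq C^+$ with $|S|>k$, we can find in polynomial time $S'\subseteq S\cup A$ with $|S'|\le k$ and
\[
\cost(S')\le\cost(S)+(1+4\eps)\,\theta\,(|S|-k+1/\eps).
\]
\end{lemma}

\begin{proof}
It suffices to reduce $|S|$ by some number $j$ with $1\le j\le1/\eps$, at a cost of at most $(1+4\eps)\theta j$, and to repeat.

Assign each input to a nearest center of $S$, and map each $a\in A$ to a nearest center $\phi(a)\in S$. Then
\[
\dist(p,\phi(a(p)))\le\dist(p,S)+2\dist(p,A).
\]
For $c\in S$, let $w(c)$ be the sum of $\dist(p,A)$ over the inputs assigned to $c$. Put $\beta=\Delta/(\eps\theta)$. At most $\beta$ centers have $w(c)>\eps\theta$.

If some $c\notin\phi(A)$ has $w(c)\le\eps\theta$, delete it. By the inequality above this costs at most $2\eps\theta$. Otherwise $|\phi(A)|\ge k-\beta$, so at most $2\beta$ members of $A$ share their image with another member. Call $a$ \emph{good} if it does not share its image and $w(\phi(a))\le\eps\theta$, and \emph{bad} otherwise. At most $3\beta$ centers are bad. If we delete the images of some good centers, every displaced input $p$ outside their clusters can still go to $\phi(a(p))$.

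By~\eqref{eq:theta}, at least $(\eps^{-2}-3)\beta>3\beta/\eps$ good centers $a$ satisfy $n_a\sigma_a\le\theta$. Suppose that one of them has a good neighbor $\nu(a)$. Delete $\phi(a)$ and $\phi(\nu(a))$, add $\nu(a)$, and send the displaced points of $P_a\cup P_{\nu(a)}$ to $\nu(a)$. This saves one center and costs at most $n_a\sigma_a+4\eps\theta\le(1+4\eps)\theta$.

Otherwise $1/\eps$ of them have the same bad neighbor. Delete their images and add that neighbor. This saves $1/\eps-1$ centers and costs at most $(1+2\eps)\theta/\eps\le(1+4\eps)\theta(1/\eps-1)$.
\end{proof}

\subparagraph*{Freezing centers.} Call $a\in A$ \emph{heavy} if $n_a\sigma_a\ge\theta$. We freeze the set
\[
H=\{a\in A:\ a\text{ is heavy and }c_a\le\eps^4\theta\}.
\]
Let $L=A\setminus H$. By~\eqref{eq:theta}, $|L|\le2\eps^{-4}\Delta/\theta$.

For the analysis, fix an optimal family $O$ of exactly $k$ centers. Assign each $p$ to a nearest center $o(p)\in O$. Write $r_p=\dist(p,O)$ and $c_a^*=\sum_{p\in P_a}r_p$. The triangle inequality gives
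\begin{equation}
\label{eq:near}
n_a\dist(a,O)\le c_a+c_a^* .
\end{equation}
The \emph{ball} of a heavy center $a$ is the open ball of radius $\sigma_a/3$ around it. These balls are disjoint. Call $a$ \emph{captured} if its ball meets $O$, and in that case let $o_a$ be a nearest member of $O$. Let $U$ be the set of uncaptured centers in $H$. By~\eqref{eq:near},
\begin{equation}
\label{eq:U}
\theta\le3c_a+3c_a^*\ \text{ for }a\in U,\qquad\text{and hence}\qquad |U|\le6\Delta/\theta .
\end{equation}
Finally let $O'=O\setminus\{o_a:a\in H\setminus U\}$. Its size is $t=|L|+|U|\le3\eps^{-4}\Delta/\theta$.

\begin{lemma}
\label{lem:freeze}
We have
\begin{align*}
\text{\rm(a)}\quad&\sum_{p\in P}\min\{\dist(p,H\setminus U),\,3\dist(p,O')\}\le3\,\opt+O(\eps)\Delta,\\
\text{\rm(b)}\quad&\sum_{p\in P}\min\{\dist(p,H),\,3\dist(p,O')\}\le3\,\opt-\theta|U|+O(\eps)\Delta .
\end{align*}
\end{lemma}

\begin{proof}
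For $a\in H\setminus U$, let $Q_a=\{p\in P_a:o(p)=o_a\}$. We first show that a point $p$ outside all the $Q_a$ contributes at most $3r_p$ to (a). This is clear if $o(p)\in O'$. Otherwise $o(p)=o_a$ for some $a\in H\setminus U$ with $a\ne a(p)$. Then $\dist(p,a)\ge\sigma_a/2$, so
\[
r_p\ge\dist(p,a)-\sigma_a/3\ge\dist(p,a)/3 .
\]

It remains to bound the sum of $\dist(p,a)$ over $p\in Q_a$. Call $a\in H$ \emph{regular} if $\dist(a,O)\le\eps\sigma_a$ and its ball contains exactly one member of $O$. By~\eqref{eq:near}, at most $2\Delta/(\eps\theta)$ heavy centers have $\dist(a,O)>\eps\sigma_a$, and these include all uncaptured ones. The number of balls with two or more members of $O$ is at most $k$ minus the number of captured heavy centers. By~\eqref{eq:theta} this is at most $(\eps^{-3}+2/\eps)\Delta/\theta$. So at most $2\eps^{-3}\Delta/\theta$ centers of $H$ are irregular, and their values $c_a$ sum to at most $2\eps\Delta$.

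Now let $a$ be regular. For $p\in P_a\setminus Q_a$, the center $o(p)$ lies outside the ball of $a$. Hence
\[
\sigma_a/3\le\dist(p,a)+r_p\le2\dist(p,a)+\eps\sigma_a,
\]
which gives $\sigma_a\le8\dist(p,a)$. Also $\dist(o_a,P)\le\eps\sigma_a+c_a/n_a\le(\eps+\eps^4)\sigma_a$, so $\dist(a,\hat o_a)\le5\eps\sigma_a$ by~\eqref{eq:proxy}. Using $\hat o_a$ in the definition of $e_a$, we get
\[
c_a-e_a\le(3+\eps)\sum_{p\in Q_a}r_p+(1+40\eps)\sum_{p\in P_a\setminus Q_a}\dist(p,a).
\]
Thus $\sum_{p\in Q_a}\dist(p,a)\le(3+\eps)\sum_{p\in Q_a}r_p+40\eps c_a+e_a$.

Altogether, the clusters $P_a$ with $a\notin U$ contribute at most $3\sum_{a\notin U}c_a^*+O(\eps)\Delta$ to (a), and no more to (b). A cluster with $a\in U$ contributes at most $3c_a^*$ to (a). To (b) it contributes at most $c_a\le3c_a^*-\theta+4c_a$, by~\eqref{eq:U}. The centers of $U$ are irregular, so the terms $4c_a$ sum to $O(\eps)\Delta$.
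\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\textbf{Case 1:} $\theta\ge\eps^{31}\Delta$. Then $t\le3\eps^{-35}$. The family $(H\setminus U)\cup\{\hat o:o\in O'\}$ arises from $A$ by replacing $t$ centers with members of $Z_1$, so the algorithm tries it. By~\eqref{eq:proxy} and Lemma~\ref{lem:freeze}(a), it costs at most $3\,\opt+O(\eps)\Delta$.

\textbf{Case 2:} $\theta<\eps^{31}\Delta$. Put $b_a=0$ for $a\in H$. Put $b_a=\theta/(\eps n_a)$ for $a\in L$, with $b_a=\infty$ if $n_a=0$. Define the penalty function
\[
\pi(x)=\min_{a\in A}\big(\dist(x,a)+b_a\big).
\]
Then $\pi(x)\le\dist(x,H)$ and $\Pi\le\Delta+|L|\theta/\eps\le3\eps^{-5}\Delta$. The algorithm tries all budgets, so consider the run of Theorem~\ref{thm:penalty} with $t=|O'|$ and $\delta=\eps^6$. By Lemma~\ref{lem:freeze}(b), with probability at least $1-2^{-n}$ its output $S_1$ satisfies
\[
|S_1|\le t+O(\eps)\Delta/\theta,\qquad \pen(S_1)\le3\,\opt-\theta|U|+O(\eps)\Delta .
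\]
Here we used $2\delta^{-5}\le2\eps\Delta/\theta$.

Next we replace the penalties by actual centers. The function $f(x)=\min\{\pi(x),\dist(x,S_1)\}$ is $1$-Lipschitz, and $f(a)\le b_a$ for all $a\in A$. Let $L'=\{a\in L:f(a)=b_a\}$. For $a\in L\setminus L'$ and any $x$ we have $\dist(x,a)+b_a>\dist(x,a)+f(a)\ge f(x)$. So the minimum defining $f(x)$ is always attained in $S=H\cup L'\cup S_1$, and $\cost(S)\le\pen(S_1)$. For $a\in L'$,
\[
\theta/\eps=n_af(a)\le\sum_{p\in P_a}\big(f(p)+\dist(p,a)\big).
\]
Hence $|L'|\le\eps(\pen(S_1)+\Delta)/\theta=O(\eps)\Delta/\theta$. Since $|H|+t=k+|U|$, we get $|S|\le k+|U|+O(\eps)\Delta/\theta$.

By Lemma~\ref{lem:delete}, \eqref{eq:U} and $\theta/\eps\le\eps\Delta$, reducing $S$ to at most $k$ centers costs at most $\theta|U|+O(\eps)\Delta$. The terms $\theta|U|$ cancel, so the result costs at most $3\,\opt+O(\eps)\Delta$. In both cases $\Delta\le20\,\opt$ finishes the proof.
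\end{proof}

\section{Clustering under the Fr\'echet distances}
\label{sec:frechet}

\begin{lemma}
\label{lem:discrete}
Under $\ddF$, the pair $(T^l,T^l)$ is locally solvable, with $l$ and $d$ part of the input.
\end{lemma}

\begin{proof}
A trajectory $\langle c_1,\dots,c_j\rangle$ is within distance $r$ of $\gamma$ exactly when there are nonempty intervals $I_1,\dots,I_j$ of vertices of $\gamma$ with the following properties. The interval $I_1$ starts at the first vertex and $I_j$ ends at the last. Each interval after $I_1$ starts at the last vertex of its predecessor or at the next vertex. All vertices of $I_h$ are within distance $r$ of $c_h$.

For (ii), build a graph whose nodes are tuples of intervals, one interval from each given trajectory. There are at most $m^{2q}$ nodes. For a node, consider the convex function
\[
c\mapsto\max_i\ \max_{v}\ \|c-v\|/r_i,
\]
where $v$ ranges over the $i$-th interval. Its Lipschitz constant is at most $1/\min r_i$. If its minimum is at most $1$, the minimizer lies within $\max r_i$ of each such $v$. Starting at one of them, $O(\eta^{-4})$ steps of the subgradient method then find a point of value at most $1+\eta$. Keep the nodes for which such a point is found. Join one node to another if its intervals can precede the other's in every trajectory. Search for a path with at most $l$ nodes, from a node containing all first vertices to a node containing all last vertices. A feasible center gives such a path, and the points found along any such path form the required trajectory.

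For (i), compute a $(1+\eta)$-approximate minimum enclosing ball of every interval~\cite{BC}. Dynamic programming then finds a partition into at most $l$ intervals that minimizes the largest radius.
\end{proof}

The continuous case is proved in Appendix~\ref{app:cont}.

\begin{lemma}
\label{lem:cont}
Under $\dF$, the pair $(T^l,T^{2l})$ is locally solvable for fixed $d$, with $l$ part of the input.
\end{lemma}

Together with Theorem~\ref{thm:general}, these lemmas give our upper bounds.

\begin{theorem}
\label{thm:frechet}
Fix $\eps>0$. Given $k$, $l$, and $n$ trajectories in $\reals^d$ with at most $m$ vertices each, a $(3+\eps)$-approximate $(k,l)$-median under $\ddF$ can be computed, with probability at least $1-2^{-n}$, in time polynomial in $n,m,k,l,d$. For fixed $d$ the same holds under $\dF$, where the returned centers have at most $2l$ vertices.
\end{theorem}

\section{Hardness of approximation}
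\label{sec:hard}

A \emph{series} is a trajectory in $\reals^1$.

\begin{theorem}
\label{thm:hard}
Fix $K\ge1$ and $\eps>0$. Given $l$ and $n$ series whose vertices are integers in a range of constant size, it is \textsc{NP-Hard} to distinguish the following cases.

\textsc{Yes}: some series with at most $l$ vertices has $\ddF\le1$ to every input.

\textsc{No}: every series with at most $Kl$ vertices has $\dF<3$ to fewer than $n^\eps$ inputs.
\end{theorem}

Recall that $\dF\le\ddF$. Also, projecting a center onto the line that contains the inputs increases no distance. So in the \textsc{No} case any $k\le n^{1-2\eps}$ centers cost at least $3(n-n^{1-\eps})$, under both distances and in every dimension. In the \textsc{Yes} case one center costs at most $n$.

\begin{corollary}
For every $d\ge1$, every fixed $k\ge1$ and both Fr\'echet distances, $(k,l)$-median and $(k,l)$-center are \textsc{NP-Hard} to approximate within any constant below $3$, even with centers of $Kl$ vertices. In particular, the factor $3$ in both parts of Theorem~\ref{thm:frechet} is optimal unless $\mathsf{NP}\subseteq\mathsf{BPP}$.
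\end{corollary}

\subparagraph*{Mobiles.} A \emph{\textbf{mobile}} is an ordered rooted tree with all leaves at the same depth, in which all nodes of a level have the same number of children. Each internal level is declared \emph{rigid} or \emph{cyclic}. A \emph{rotation} cyclically shifts the children of each node on a cyclic level, by an amount that may depend on the node. It permutes the leaves. Given nonempty leaf sets $A_1,\dots,A_n$ and $J\subseteq[n]$, let
\[
u(J)=\min_{(g_i)}\Big|\bigcup_{i\in J}g_iA_i\Big|,
\]
where each $g_i$ is a rotation. We prove the following in Appendix~\ref{app:gap}.

\begin{lemma}
\label{lem:gap}
Fix $K'\ge1$ and $\eps>0$. Given a mobile of constant depth, nonempty leaf sets $A_1,\dots,A_n$ and an integer $h\ge1$, it is \textsc{NP-Hard} to distinguish $u([n])\le h$ from $u(J)>K'h$ for all $|J|\ge n^\eps$.
\end{lemma}

\subparagraph*{Rows and wheels.} Let $D$ be the depth of the mobile, and put
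\[
E=12D+6,\qquad B=3ED,\qquad M=B+3E .
\]
A \emph{loop} is a nonnegative series that starts and ends at $0$. For loops $\alpha_0,\dots,\alpha_{r-1}$ with values at most $E-12$, their \emph{\textbf{row}} is the concatenation
\[
\langle0\rangle\,(\alpha_0+12)\,\langle0\rangle\,(\alpha_1+12)\,\langle0\rangle\cdots(\alpha_{r-1}+12)\,\langle0\rangle .
\]
The piece $\langle0\rangle(\alpha_i+12)\langle0\rangle$ is called a \emph{bump}. Their \emph{\textbf{wheel}} is the concatenation of $M$ copies of the row, where every vertex $v$ in copy $j$ is clipped to $\min\{v,j,M+1-j\}$. Rows and wheels are again loops.

Let $\pk(\sigma)$ be the largest number of intervals with disjoint interiors, each containing a point where $\sigma$ is higher than at both endpoints. It is at most the number of vertices of $\sigma$, and applying a nondecreasing function to the values of $\sigma$ does not increase it.

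\begin{lemma}
\label{lem:wheel}
Let $G$ be the row or the wheel operation. For the row, let $b=1$ and allow only the shift $0$. For the wheel, let $b=B$ and allow all shifts in $\ints_r$.

(a) If $\ddF(\alpha_i,\beta_{i+s})\le1$ for an allowed shift $s$ and all $i\in\ints_r$, then $\ddF(G(\alpha),G(\beta))\le1$.

(b) For every series $\sigma$ there are series $\sigma_0,\dots,\sigma_{r-1}$ with $b\sum_i\pk(\sigma_i)\le\pk(\sigma)$ and the following property. For every $\alpha$ with $\dF(G(\alpha),\sigma)<3$, there is an allowed shift $s$ with $\dF(\alpha_i,\sigma_{i+s})<3$ for all $i$.
\end{lemma}

\begin{proof}
(a) For rows, match bump to bump. For wheels, pad both ends with bumps clipped to $0$; this only repeats vertices. Match bump $j$ of $G(\alpha)$ to bump $j+s$ of $G(\beta)$, where $0\le s<r$. Their clipping heights differ by at most $1$, and $|\min\{x,e\}-\min\{y,e'\}|\le\max\{|x-y|,|e-e'|\}$.

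(b) An \emph{excursion} of $\sigma$ is a connected component of $\{\sigma>3\}$ on which $\sigma$ reaches $9$. Its \emph{top} is the restriction of $\max\{\sigma,12\}-12$ to its closure. These notions depend only on $\sigma$.

Suppose $G(\alpha)$ is matched to $\sigma$ at distance less than $3$. Wherever $G(\alpha)=0$ we have $\sigma<3$, so each excursion lies within one bump. A bump contains at most one excursion. Otherwise $\sigma$ would take values $\ge9$, $\le3$, $\ge9$ in this order, forcing values $>6$, $<6$, $>6$ on the bump; but the part of a bump above $6$ is an interval. An unclipped bump reaches $12$, so it contains exactly one excursion, and $\sigma<9$ on the rest of that bump. Apply the $1$-Lipschitz map $x\mapsto\max\{x,12\}-12$ to both sides of the matching on such a bump. This shows that the loop carried by the bump is at distance less than $3$ from the top of its excursion.

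For a row, let $\sigma_0,\dots,\sigma_{r-1}$ be the tops of the first $r$ excursions. For a wheel, number bumps and excursions from $0$. The bumps $j$ with $Er\le j<(2E+B)r$ are unclipped. Such a bump contains excursion $j-s$, where $s\in[0,Er]$ counts the bumps among the first $Er$ that contain no excursion. Whatever $\alpha$ is, the excursions numbered $Er,\dots,(E+B)r-1$ therefore lie in consecutive unclipped bumps. Cut them into $B$ runs of length $r$. Let $\sigma_0,\dots,\sigma_{r-1}$ be the tops in the run with the smallest total $\pk$. They are matched to a cyclic shift of $\alpha$, as required. Finally, if $\sigma$ has too few excursions for these definitions, then no $\alpha$ qualifies, and we take constant series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of Lemma~\ref{lem:gap} with $K'=9K$, and let $w\le D$ be the number of cyclic levels. Suppose each leaf $\omega$ is labeled by a loop $x_\omega$ with values at most $6$. Build a series $\Gamma(x)$ bottom up, using rows on rigid levels and wheels on cyclic levels. Each leaf label is copied $M^w$ times. The labels we use are
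\[
\zeta_0=\langle0,3,0\rangle,\qquad \zeta_a=\langle0,\underbrace{3+a,\,3-a,\ \dots,\ 3+a,\,3-a}_{Y\text{ pairs}},0\rangle\quad(a=1,2,3),
\]
where $Y$ is the number of vertices of $\Gamma(x)$ when all labels are $\zeta_0$. Note that $\ddF(\zeta_a,\zeta_{a+1})\le1$. The $i$-th input is $\Gamma(x^i)$, where $x^i$ is $\zeta_3$ on $A_i$ and $\zeta_1$ elsewhere. Put $l=3YhM^w$. The construction has polynomial size, and all vertices lie in $\{0,\dots,E\}$.

In the \textsc{Yes} case, choose rotations with $|\bigcup_ig_iA_i|\le h$. Let $y$ be $\zeta_2$ on this union and $\zeta_0$ elsewhere. Then $\ddF(x^i_\omega,y_{g_i\omega})\le1$ for all $i$ and $\omega$. Applying Lemma~\ref{lem:wheel}(a) level by level gives $\ddF(\Gamma(x^i),\Gamma(y))\le1$. The series $\Gamma(y)$ has at most $Y+2YhM^w\le l$ vertices.

In the \textsc{No} case, let $\sigma$ be any series and let $J=\{i:\dF(\Gamma(x^i),\sigma)<3\}$. Apply Lemma~\ref{lem:wheel}(b) from the root down. This gives a series $\sigma_\omega$ for each leaf, with $B^w\sum_\omega\pk(\sigma_\omega)\le\pk(\sigma)$. It also gives, for each $i\in J$, a rotation $g_i$ with $\dF(x^i_\omega,\sigma_{g_i\omega})<3$ for all $\omega$. A series at distance less than $3$ from $\zeta_3$ rises above $3$ and returns below $3$ at least $Y$ times. So $\pk(\sigma_\omega)\ge Y$ on at least $u(J)$ leaves. Since $(M/B)^w\le(1+1/D)^D\le3$,
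\[
\pk(\sigma)\ge B^w\,Y\,u(J)\ge\frac{u(J)}{9h}\,l .
\]
If $|J|\ge n^\eps$, then $\sigma$ has more than $Kl$ vertices.
\end{proof}

\section{Conclusion}

When $l$ is part of the input, the approximation threshold of $(k,l)$-median under the discrete Fr\'echet distance is $3$, for one cluster and for arbitrarily many. The algorithm needs only the ability to find a center for constantly many inputs.

The exponent of our running time is a large polynomial in $1/\eps$, and we do not know whether the factor $3+\eps$ can be reached in near-linear time. For the continuous distance, a local procedure that uses exactly $l$ vertices would remove the factor $2$ in the vertex count. Our results do not determine the threshold under the Hausdorff distance, where simplifying even one input is the Euclidean $l$-center problem.

\appendix

\section{Proof of Lemma~\ref{lem:cont}}
\label{app:cont}

We begin with (ii), using the shortcutting idea of~\cite{BDR}. Suppose $\sigma\in T^l$ has $\dF(\sigma,\gamma_i)\le r_i$ for the given trajectories $\gamma_i$. Fix monotone matchings that witness this. For each vertex of each $\gamma_i$, mark one point of $\sigma$ matched to it, choosing the endpoints of $\sigma$ for the endpoints of $\gamma_i$. On each edge of $\sigma$ keep only the first and last marks, and join the kept marks in order.

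The resulting trajectory has at most $2l$ vertices, each within $r_i$ of a vertex of some $\gamma_i$. Each shortcut replaces a piece of $\sigma$ with no mark in its interior. In every $\gamma_i$, that piece is matched to part of a single edge. By convexity, the shortcut is still within $r_i$ of that part.

Now snap the vertices to a grid of side $\eta\min r_i/\sqrt d$. The distances become at most $r_i'=(1+\eta)r_i$. The new vertices lie in the set $V$ of grid points within $2\max r_i$ of an input vertex, which has size $O(qm\eta^{-2d})$.

It remains to find a trajectory on $V$ with the fewest vertices that is within $r_i'$ of each $\gamma_i$. Let $X_i$ consist of the vertices of $\gamma_i$ and, for each edge and each $v\in V$, the first point of the edge within $r_i'$ of $v$. By convexity of the free-space cells~\cite{AG}, the position matched to an interior vertex of the center can be moved as early as possible on its edge. It then becomes the first point of that edge within range, or the position of the preceding vertex. So all these positions may be taken from $X_i$.

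Form a graph on $V\times\prod_iX_i$. Put an arc from $(v,(x_i))$ to $(v',(x_i'))$ if, for all $i$, the point $x_i$ does not come after $x_i'$ and the segment $vv'$ is within $r_i'$ of $\gamma_i[x_i,x_i']$. This graph has polynomial size. A shortest path with at least one arc, from the initial positions to the final ones, gives the required trajectory.

For (i), a trajectory in $T^l$ with error $\rho\le4\dF(\gamma,T^l)$ is computable in polynomial time~\cite{Godau,AHMW}; for $l=1$, take any vertex. If $\rho=0$, return it. Otherwise run (ii) with $q=1$ and accuracy $\eta/3$ on the radii $(1+\eta/3)^j\rho/4$ for $j=0,1,\dots$, and return the first success. \qed

\section{Proof of Lemma~\ref{lem:gap}}
\label{app:gap}

A \emph{system} is a mobile together with nonempty leaf sets. Its \emph{value} is $u$ of the set of all indices. A system with $n$ sets is \emph{$\beta$-dense} if $u(J)\ge\beta|J|/n$ for all $J$.

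\subparagraph*{A small gap.} Petrank~\cite{Pet} showed that for some $\gamma\in(0,1)$ it is \textsc{NP-Hard} to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves at least a $2\gamma$ fraction of the edges monochromatic. Take such a graph, without isolated vertices, and orient its edges arbitrarily. Use a mobile with a cyclic level of arity $3$ above a rigid level indexed by the edges. For a vertex $v$, let $A_v$ contain $(0,e)$ for each edge $e$ leaving $v$, and both $(1,e)$ and $(2,e)$ for each edge $e$ entering $v$.

A rotation of $A_v$ is a color in $\ints_3$. An edge contributes two leaves to the union if its ends have different colors, and three otherwise. So if $h_0$ is twice the number of edges, the value is $h_0$ in the \textsc{Yes} case and at least $(1+\gamma)h_0$ in the \textsc{No} case.

\subparagraph*{Hashing.} Take a system with $q$ sets, indexed by $\ints_q$, and with value $v$. Given $n\ge2q$, choose a prime $p\in[n,2n]$. Let $\mathcal H$ be the family of $p^2$ maps $i\mapsto((ai+b)\bmod p)\bmod q$ on $[n]$. For a random $f\in\mathcal H$, the values $f(i)$ are pairwise independent, and each element of $\ints_q$ has probability at least $1/(2q)$. By Chebyshev's inequality and a union bound,
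\[
\Pr[f(J)\ne\ints_q]\le2q^2/|J| .
\]
Hang one copy of the mobile for each $f\in\mathcal H$ below a new rigid root. The $i$-th new set consists of $A_{f(i)}$ in the copy $f$, for all $f$. The new system has $u'(J)=\sum_fu(f(J))$. So for nonempty $J$,
\begin{equation}
\label{eq:hash}
|\mathcal H|\cdot\max\big\{1,\ (1-2q^2/|J|)\,v\big\}\ \le\ u'(J)\ \le\ |\mathcal H|\,v .
\end{equation}

Apply this to the system above with $n=\lceil16h_0q^2/\gamma\rceil$, and let $h_1=|\mathcal H|h_0$. In the \textsc{Yes} case the value is at most $h_1$. In the \textsc{No} case the new system is $(1+\gamma/2)h_1$-dense. Indeed, if $|J|\ge8q^2/\gamma$, then $u'(J)\ge(1-\gamma/4)(1+\gamma)h_1\ge(1+\gamma/2)h_1$. For smaller nonempty $J$, we have $u'(J)\ge|\mathcal H|\ge2h_1|J|/n$.

\subparagraph*{Products.} Given systems $(A_i)_{i\le n}$ and $(A'_j)_{j\le n'}$, hang a copy of the second mobile from each leaf of the first, and use the sets $A_i\times A'_j$. Using the same inner rotation in every copy shows that the value of the product is at most the product of the values.

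If the factors are $\beta$-dense and $\beta'$-dense, the product is $\beta\beta'$-dense. To see this, fix $J\subseteq[n]\times[n']$ and rotations of the sets in $J$, with outer parts $g_{ij}$. Put $J_j=\{i:(i,j)\in J\}$ and $V_j=\bigcup_{i\in J_j}g_{ij}A_i$. Below an outer leaf $\omega$, the union contains a rotated copy of $A'_j$ for every $j$ with $\omega\in V_j$. So the size of the union is at least
\[
\sum_\omega\frac{\beta'}{n'}\,|\{j:\omega\in V_j\}|=\frac{\beta'}{n'}\sum_j|V_j|\ge\frac{\beta'}{n'}\sum_j\frac{\beta|J_j|}{n}=\frac{\beta\beta'|J|}{nn'} .
\]

\subparagraph*{The final system.} Take the $c$-th power of the hashed system, where $c$ is a constant with $(1+\gamma/2)^c>2K'$. Its value is at most $h_1^c$ in the \textsc{Yes} case and more than $2K'h_1^c$ in the \textsc{No} case. Let $q$ now denote its number of sets. Hash once more, with $n\ge2q$ and $n^\eps\ge4q^2$, and put $h=|\mathcal H|h_1^c$. By~\eqref{eq:hash}, the value is at most $h$ in the \textsc{Yes} case, and $u'(J)>K'h$ for all $|J|\ge n^\eps$ in the \textsc{No} case. The depth is $3c+1$ and the size is polynomial. \qed

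\end{document}
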